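\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\mathbf t}
\newcommand{\law}{\operatorname{law}}

\begin{document}

\title[Uniqueness and the Bernoulli property]{Uniqueness and the Bernoulli property of weighted equilibrium states for factor maps between expansive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an expansive system with weak specification, and let $\tau_i:X\to X_i$ be finitely many expansive factors, not necessarily nested. We study the invariant measures that maximize $\mu(f)+\sum_i a_ih_{\mu\circ\tau_i^{-1}}$, where the weights $a_i$ are real and the Birkhoff sums $S_nf$ vary by at most $\gamma\log n+O(1)$ on Bowen balls. For an explicit number $s$ computed from the weights, we show that uniqueness holds for all such systems and functions if and only if $s>0$ and $\gamma\le s$. When $\gamma<s$, the maximizing measure is Bernoulli up to a finite period. This extends and strengthens a theorem of Feng. In the unweighted case it determines a critical constant asked for by Pavlov. As an application, the conjecture of Gatzouras and Peres on measures of full dimension holds for diagonal toral endomorphisms, including its mixing and Bernoulli assertions.
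\end{abstract}

\maketitle

\section{Introduction}

Fix $k\ge1$ and expansive systems $(X_i,T_i)$, $i=1,\ldots,k$. By this we mean that the $X_i$ are compact metric spaces and that the $T_i$ are either all expansive homeomorphisms or all positively expansive continuous maps. Write $(X,T)=(X_1,T_1)$, and let $\tau_i:X\to X_i$ be factor maps, with $\tau_1$ the identity. Let $\preceq$ be a partial order on $\{1,\ldots,k\}$ with greatest element $1$. We assume that the family is \emph{of type $\preceq$}: whenever $j\preceq i$, the map $\tau_j$ is the composition of $\tau_i$ with a factor map $X_i\to X_j$. Chains $X_1\to\cdots\to X_k$ correspond to total orders. An arbitrary collection of expansive factors is covered by making $2,\ldots,k$ incomparable.

Let $\M(X,T)$ be the set of $T$-invariant Borel probability measures. Given $f\in C(X)$ and $\ba=(a_1,\ldots,a_k)\in\R^k$, an \emph{$\ba$-weighted equilibrium state of $f$} is a maximizer of
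\[
F(\mu)=\mu(f)+\sum_{i=1}^ka_ih_{\mu\circ\tau_i^{-1}}(T_i),\qquad \mu\in\M(X,T).
\]
Call $U\subseteq\{1,\ldots,k\}$ an \emph{upper set} if $j\in U$ and $j\preceq i$ imply $i\in U$, and put
\[
s(\ba)=\min\Big\{\sum_{i\in U}a_i:\ U\mbox{ is a non-empty upper set}\Big\}.
\]
For a chain, $s(\ba)=\min_i(a_1+\cdots+a_i)$.

Let $\rho$ be the metric on $X$ and $\rho_n(x,y)=\max_{0\le t<n}\rho(T^tx,T^ty)$. A point $z$ \emph{$\epsilon$-shadows} the orbit segments $(x_1,n_1),\ldots,(x_r,n_r)\in X\times\N$ \emph{with gaps} $p_1,\ldots,p_{r-1}\ge0$ if
\[
\rho_{n_l}(T^{b_l}z,x_l)\le\epsilon\quad(1\le l\le r),\qquad\mbox{where } b_l=\sum_{j<l}(n_j+p_j).
\]
The system has \emph{weak specification} if for each $\epsilon>0$ there is $p$ such that every finite list of segments can be $\epsilon$-shadowed with gaps at most $p$. It has \emph{specification} if all the gaps can be taken equal to $p$. It has \emph{sub-logarithmic gaps} if we only require $p_l\le p(\max\{n_l,n_{l+1}\})$ for some function $p(n)=o(\log n)$ depending on $\epsilon$.

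Write $S_nf=\sum_{t=0}^{n-1}f\circ T^t$. For $\gamma\ge0$, let $V_\gamma$ consist of those $f\in C(X)$ for which there are $\epsilon,C>0$ with
\begin{equation}\label{e-var}
|S_nf(x)-S_nf(y)|\le\gamma\log n+C\quad\mbox{whenever }\rho_n(x,y)\le\epsilon.
\end{equation}
Thus $V_0$ is Bowen's class. Our main result reads as follows.

\begin{thm}\label{thm-1}
Suppose that $X$ has weak specification, $s=s(\ba)>0$ and $f\in V_\gamma$.
\begin{itemize}
\item[(i)] If $\gamma\le s$, then $f$ has exactly one $\ba$-weighted equilibrium state $\mu$, and $\mu$ is ergodic.
\item[(ii)] If $\gamma<s$, then the natural extension of $(X,T,\mu)$ is isomorphic to the product of a Bernoulli shift and a cyclic permutation of $d$ points, for some $d\in\N$. In particular, for all Borel sets $A,B\subseteq X$,
\[
\lim_{n\to\infty}\frac1d\sum_{i=0}^{d-1}\mu(A\cap T^{-n-i}B)=\mu(A)\mu(B).
\]
If $X$ has specification, then $d=1$.
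\item[(iii)] If $\gamma<s$, then {\rm (i)} remains true when $X$ only has sub-logarithmic gaps.
\end{itemize}
\end{thm}

Here a one-point system counts as a Bernoulli shift. The conditions on $\ba$ and $\gamma$ in (i) are the best possible, for every partial order and every weight vector.

\begin{thm}\label{thm-2}
Let $\preceq$, $\ba$ and $\gamma\ge0$ be given, with $s(\ba)\le0$ or $\gamma>s(\ba)$. Then there are a family of full shifts of type $\preceq$ and a function $f\in V_\gamma$ with more than one $\ba$-weighted equilibrium state.
\end{thm}

Expansiveness of the factors cannot be dropped either (Remark \ref{rem-exp}). Gaps of size $c\log n$ can destroy uniqueness for any $c>0$, already when $k=1$ and $f=0$ \cite{KOR16,Pav16}. We do not know whether (ii) holds at the endpoint $\gamma=s$.

The closest earlier result is the main theorem of Feng \cite{Fen11}, which solved a problem from \cite{GaPe96}. It concerns chains of subshifts, weights $a_1>0$, $a_2,\ldots,a_k\ge0$, and $f\in V_0$. It gives uniqueness, ergodicity, and a lower bound $c\mu(A)\mu(B)$ in place of the limit in (ii). All of this is contained in Theorem \ref{thm-1}. As an example outside that setting, let $X\subseteq Y\times Y'$ be a subshift with weak specification, and let $\nu,\nu'$ denote the marginals of $\mu$. Then $h_\mu+\alpha h_\nu+\beta h_{\nu'}$ has a unique maximizer as soon as $\alpha$, $\beta$ and $\alpha+\beta$ all exceed $-1$.

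For $k=1$ and $a_1=1$, uniqueness for $f\in V_0$ goes back to Bowen \cite{Bow74}. Pavlov \cite{Pav19} proved uniqueness and the K-property under a form of specification in which gaps and variations are $o(\log n)$, even along a subsequence. He noted that his uniqueness proof allows $\gamma<1/6$, while the double Hofbauer model \cite{Hof77,CiLo15} excludes $\gamma>1$, and he asked for the critical constant. By Theorem \ref{thm-1} it equals $1$, and uniqueness holds at the critical value itself. The same borderline appears in Berbee's criterion \cite{Ber89}, which is phrased in terms of the variations of $f$ rather than of $S_nf$, and in the Ising chain with inverse-square interaction \cite{ACCN88}.

Weighted entropies arise in dimension theory, where Gatzouras and Peres \cite{GaPe97} made the following conjecture.

\smallskip
{\it A compact invariant set of an expanding map that satisfies specification carries a unique ergodic measure of full Hausdorff dimension. This measure is mixing, and perhaps Bernoulli.}
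\smallskip

The conjecture is false in general \cite{BaFe11,DaSi17}. For diagonal toral endomorphisms, Feng \cite{Fen11} proved uniqueness when the set is coded by a subshift with weak specification. We obtain all three assertions, under a hypothesis on the set alone.

\begin{thm}\label{thm-3}
Let $T$ be the endomorphism of $\R^k/\Z^k$ given by ${\rm diag}(m_1,\ldots,m_k)$, with integers $2\le m_1\le\cdots\le m_k$. Let $K$ be a compact invariant set such that $(K,T)$ has weak specification. Then $K$ carries a unique ergodic measure $\mu$ with $\dim_H\mu=\dim_HK$. Its natural extension is the product of a Bernoulli shift and a finite cyclic permutation, and it is Bernoulli if $(K,T)$ has specification.
\end{thm}

Weighted equilibrium states were introduced by Barral and Feng \cite{BaFe12}, and the variational principle for chains of general systems is due to Feng and Huang \cite{FeHu16}. The partial uniqueness results preceding \cite{Fen11} are surveyed there. The Bernoulli property of matrix equilibrium states was established by Piraino \cite{Pir20} and Morris \cite{Mor21}. A recent preprint of Austin \cite{Aus26} concerns the Bernoulli property of unique equilibrium measures. We do not use it, but it may overlap with the case $k=1$ of Theorem \ref{thm-1}(ii).

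The proof in \cite{Fen11} sums over the fibres of the chain, one level at a time. It also covers certain sub-additive potentials and estimates the measures of cylinders, which we do not attempt here. We use instead an energy--entropy argument in the tradition of Landau and Thouless (see \cite{SiSo81}). Typical orbits are cut at random times about $N$ apart and glued together differently. Each cut costs $\gamma\log N$, and it gains $s\log N$ if its position can be recovered from the new orbit. The use of maximal ergodic estimates to locate a cut between two measures comes from \cite{Pav19}. We reach the endpoint $\gamma=s$ by making cuts in triples of random size. For (ii) we show that the cuts in a non-Bernoulli process can be located as well. This step combines Austin's weak Pinsker theorem \cite{Aus18} with a nesting argument of the kind used by Rudolph \cite{Rud78}.

Sect.~\ref{S-2} contains preliminaries, and Sect.~\ref{S-3} the energy--entropy inequality. Uniqueness is proved in Sect.~\ref{S-4}. In Sect.~\ref{S-5} we prove a criterion for the Bernoulli property, which is applied in Sect.~\ref{S-6}. Theorems \ref{thm-2} and \ref{thm-3} are proved in Sect.~\ref{S-7}.

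\section{Preliminaries about expansive systems and entropy}\label{S-2}

Until Sect.~\ref{S-7} we assume that $s=s(\ba)>0$, that $f\in V_\gamma$, and that $X$ has sub-logarithmic gaps. The letter $C$ denotes constants that depend only on the systems, $f$, $\ba$ and the invariant measures under discussion. Intervals of times are intervals of integers. We write $H$ for Shannon entropy and $I$ for mutual information.

\subsection{Names of orbit segments}
Add an index $0$, below all the others, for the one-point factor. Let $\rho^i(x,y)$ be the maximum over $j\preceq i$ of the distance from $\tau_jx$ to $\tau_jy$. This pseudometric is the pull-back of a compatible metric on $X_i$, and $\rho^j\le\rho^i$ for $j\preceq i$. Our hypotheses do not depend on the metric, so we take $\rho=\rho^1$. Define $\rho^i_n$ in the same way as $\rho_n$.

Fix $\epsilon>0$ so small that \eqref{e-var} holds and $10\epsilon$ is an expansive constant for every $X_i$. By compactness, for each $\eta>0$ there is $m$ such that, for all $i$ and $n$,
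\begin{equation}\label{e-exp}
\rho_n^i(x,y)\le10\epsilon\ \Longrightarrow\ \rho^i(T^tx,T^ty)\le\eta\quad\mbox{for }m\le t<n-m.
\end{equation}

Choose and order a maximal set of points with mutual $\rho_n^i$-distances greater than $\epsilon$, and choose a radius in $[\epsilon,2\epsilon]$. The \emph{name} $[x]_n^i$ is the first of these points within that radius of $x$. For a given measure $\lambda$, all but countably many radii make the name continuous $\lambda$-almost everywhere. We fix one choice for each $i$ and $n$, and put $[x]_n=([x]^i_n)_{i=0}^k$.

\begin{lem}\label{lem-name}
There is a constant $M$, independent of these choices, with the following property. Fix disjoint intervals $[b_l,b_l+n_l)\subseteq[0,L)$, $1\le l\le r$, and consider points with $\rho^i_{n_l}(T^{b_l}z,x_l)\le\epsilon$ for all $l$.
\begin{itemize}
\item[(i)] Given $[z]_L^i$, there are at most $M$ possibilities for $[x_l]^j_{n_l}$, for each $l$ and each $j\preceq i$.
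\item[(ii)] Given all the $[x_l]^i_{n_l}$, there are at most $M^{r+q}$ possibilities for $[z]^i_L$, where $q=L-\sum_l n_l$.
\end{itemize}
\end{lem}

\begin{proof}
Take $m\ge1$ from \eqref{e-exp} with $\eta=\epsilon$, and partition $X$ into $M_0$ sets of diameter at most $\epsilon$. In (ii), any two possibilities are $10\epsilon$-close in $\rho^i$ during the $r$ intervals. They are therefore $\epsilon$-close outside a fixed set of at most $2mr+q$ times. If they are distinct, they must visit different cells at one of these times. This gives (ii) with $M=M_0^{2m}$. In (i), any two possibilities are $10\epsilon$-close in $\rho^j_{n_l}$, and the same argument applies.
\end{proof}

\subsection{Weighted entropy of random variables}

\begin{lem}\label{lem-farkas}
There are numbers $c_{ij}\ge0$, indexed by the pairs $j\prec i$ in $\{0,\ldots,k\}$, such that $c_{10}\ge s$ and
$\sum_{i=1}^ka_iu_i=\sum_{j\prec i}c_{ij}(u_i-u_j)$ for all real $u_0,\ldots,u_k$ with $u_0=0$.
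\end{lem}

\begin{proof}
If $u_0=0$ and $u_i\ge u_j$ whenever $j\prec i$, then $\{i:u_i>t\}$ is a non-empty upper set for $0\le t<u_1$. Hence
$\sum_i a_iu_i=\int_0^{u_1}\sum_{i:\,u_i>t}a_i\,dt\ge su_1$.
By Farkas' lemma, the linear form $\sum_i a_iu_i-su_1$ is a non-negative combination of the forms $u_i-u_j$.
\end{proof}

For a family $U=(U^i)_{i=0}^k$ of finite-valued random variables with $U^0$ constant, and a finite-valued random variable $W$, put
\[
\HH(U|W)=\sum_{j\prec i}c_{ij}H(U^i|U^j,W).
\]
We omit $W$ when it is constant, and we write $(U,V)$ for the family $((U^i,V^i))_i$. The usual rules for conditional entropy, applied term by term, give
\begin{gather}
sI(U^1;W'|W)\le\HH(U|W)-\HH(U|W,W')\le CH(W'),\label{e-H1}\\
\HH((U,V)|W)\le\HH(U|W)+\HH(V|W),\label{e-H2}\\
|\HH(U|W)-\HH(V|W)|\le C\max_i\big(H(U^i|V^i,W)+H(V^i|U^i,W)\big).\label{e-H3}
\end{gather}
Equality holds in \eqref{e-H2} if $U$ and $V$ are independent given $W$. By \eqref{e-H1}, $\HH(U)$ is a concave function of the law of $U$.

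\section{Variational principles for random orbit segments}\label{S-3}

In this section we compare $F$ with a finite-time functional and deduce the inequality on which the later proofs rest. For a random point $z$ of $X$, put
\[
F_n(z)=\E S_nf(z)+\HH([z]_n).
\]
We also write $F_n(\mu)$ if $z$ has law $\mu$. By Lemma \ref{lem-name} and \eqref{e-H3}, a different choice of names changes $F_n$ by at most $C$. Let $P=\sup F$, which is finite since expansive systems have finite entropy.

\begin{pro}\label{pro-var}
\begin{itemize}
\item[(i)] If $x$ has law $\mu\in\M(X,T)$, then $F_n(\mu)/n\to F(\mu)$ and
\[
F_n(\mu)-nF(\mu)+C\ \ge\ s\big(H([x]_n^1)-nh_\mu(T)\big)\ \ge\ 0,
\]
with $C$ independent of $\mu$ and $n$.
\item[(ii)] $F_n(z)\le nP+o(n)$, uniformly over all random points $z$.
\item[(iii)] Weighted equilibrium states exist, and almost all their ergodic components are weighted equilibrium states.
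\end{itemize}
\end{pro}

\begin{proof}
Let $h_i=h_{\mu\circ\tau_i^{-1}}(T_i)$. The names $[\,\cdot\,]_n^i$ define a partition of $X_i$ that generates for $T_i^n$, so $H([x]_n^i)\ge nh_i$. Conversely, take a partition of $X_i$ of diameter at most $\epsilon$. By Lemma \ref{lem-name}, an itinerary of length $n$ leaves at most $M$ possibilities for the name. Thus $H([x]_n^i)/n\to h_i$.

For $j\prec i$ put $e_n=H([x]_n^i\,|\,[x]_n^j)$. Lemma \ref{lem-name} shows that $e_n/n\to h_i-h_j$ and that $e_{n+m}\le e_n+e_m+C$. Hence $e_n\ge n(h_i-h_j)-C$. Now (i) follows from Lemma \ref{lem-farkas}.

Next let $(z_n)$ be any sequence of random points. Pass to a subsequence that realizes $\limsup F_n(z_n)/n$ and along which $\lambda_n=\frac1n\sum_{t<n}\law(T^tz_n)$ converges to some $\lambda\in\M(X,T)$. Fix $m$, and use names of length $m$ that are continuous $\lambda$-almost everywhere. For each residue $u$ modulo $m$, Lemma \ref{lem-name}, \eqref{e-H2} and \eqref{e-H3} give
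\[
\HH([z_n]_n)\le\sum_{0\le t<n,\ t\equiv u}\HH([T^tz_n]_m)+C(n/m+m).
\]
Average over $u$ and use concavity. If $y_n$ has law $\lambda_n$, we obtain
\[
\frac1nF_n(z_n)\le\lambda_n(f)+\frac1m\HH([y_n]_m)+\frac Cm+\frac{Cm}n .
\]
Letting $n\to\infty$ and then $m\to\infty$ yields $\limsup F_n(z_n)/n\le F(\lambda)$. This proves (ii).

Apply this with $z_n$ of law $\mu_n\in\M(X,T)$, where $F(\mu_n)\to P$. By (i) we get $F(\lambda)=P$. The rest of (iii) holds because every term of $F$ is the integral of its values on the ergodic components.
\end{proof}

Subtracting a constant from $f$, we assume from now on that $P=0$.

Let $\bx=((x_l,n_l))_{l=1}^r$ be a random list of orbit segments with $\sum_l n_l\le n$. Let $W$ be a finite-valued random variable that determines $r,n_1,\ldots,n_r$. Put $[\bx]=([x_1]_{n_1},\ldots,[x_r]_{n_r})$ and
\[
F(\bx|W)=\E\sum_lS_{n_l}f(x_l)+\HH([\bx]\,|\,W).
\]
Choose a point $z$ that $\epsilon$-shadows $\bx$ with admissible gaps $p_l$, and set $p_r=0$. For fixed lengths, the admissible tuples of points and gaps form a compact set, so the choice can be made a Borel function of $\bx$. Put
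\[
L=\sum_l(n_l+p_l),\quad\Delta=\sum_l(1+p_l),\quad G=(L,p_1,\ldots,p_r),\quad Z=(G,[z]^1_L).
\]

\begin{pro}\label{pro-glue}
Uniformly in $\bx$ and $W$,
\[
F(\bx|W)+sI(W;Z)\le\gamma\,\E\sum_l\log n_l+C\,\E\Delta+o(n).
\]
\end{pro}

\begin{proof}
We have $L,\Delta\le Cn$. Given $\Delta$, there are at most $2^\Delta$ possible lists of gaps. Hence $H(G)\le\E\Delta+o(n)$. Proposition \ref{pro-var}(ii), applied conditionally on $G$, gives
\[
\E S_Lf(z)+\HH([z]_L|G)\le o(n).
\]
By \eqref{e-var}, $S_Lf(z)\ge\sum_l(S_{n_l}f(x_l)-\gamma\log n_l)-C\Delta$. By \eqref{e-H1}, \eqref{e-H3} and Lemma \ref{lem-name},
\begin{align*}
\HH([z]_L|G)&\ge\HH([z]_L|G,W)+sI([z]^1_L;W|G)\\
&\ge\HH([\bx]\,|\,G,W)-C\E\Delta+sI(W;Z)-sH(G)\\
&\ge\HH([\bx]\,|\,W)+sI(W;Z)-C\E\Delta-CH(G).
\end{align*}
The proposition follows by combining these estimates.
\end{proof}

\section{Uniqueness of weighted equilibrium states}\label{S-4}

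In this section we prove parts (i) and (iii) of Theorem \ref{thm-1}. We begin with an elementary lemma that will locate the cuts.

A \emph{pattern} is a triple of integers $0<t_1<t_2<t_3<N$ with $\frac12\le\frac{t_2-t_1}{t_3-t_2}\le2$. Put $t_0=0$ and $t_4=N$. The pattern \emph{$K$-fits} a function $S:\{0,\ldots,N\}\to\R$ if
\begin{equation}\label{e-fit}
\big|S(u)-S(t_i)-(-1)^i|u-t_i|\big|\le\tfrac1{12}|u-t_i|+K
\end{equation}
for $i=1,2,3$ and $t_{i-1}\le u\le t_{i+1}$. Thus $S$ has approximate slopes $1,-1,1,-1$, as seen from the three cuts.

\begin{lem}\label{lem-fit}
For $K\ge1$, at most $(139K)^3$ patterns $K$-fit a given function.
\end{lem}

\begin{proof}
Suppose that $(t_i)$ and $(t_i')$ both fit $S$. We use the following consequence of \eqref{e-fit}.

$(*)$ If an interval joins a cut of one pattern to a cut of the other, and the two patterns have constant and opposite slopes on it, then its length is at most $2K$.

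Say $t_1\le t_1'$, and put $\ell=t_2-t_1$. If $t_1'\le t_2$, then $t_1'-t_1\le2K$ by $(*)$. Suppose that $t_1'>t_2$. By $(*)$ we have $t_1'\le t_3+2K$, so $t_1'-t_1\le3\ell+2K$. Using \eqref{e-fit} at $t_1$ for the first inequality, and at $t_1'$ for the second, we get
\[
K\ge S(t_2)-S(t_1)\ge\ell-\tfrac16(3\ell+2K)-2K.
\]
So $\ell\le7K$. In all cases $|t_1-t_1'|\le23K$. By reflection, $|t_3-t_3'|\le23K$.

Now say $t_2\le t_2'$. If $t_1'\le t_2$ and $t_2'\le t_3$, then $t_2'-t_2\le2K$ by $(*)$. If $t_2<t_1'$, then $t_2-t_1\le23K$, so $t_2'\le t_3+23K\le t_2+69K$. The case $t_2'>t_3$ is symmetric. Thus $|t_i-t_i'|\le69K$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}(i) and (iii)]
By Proposition \ref{pro-var}(iii), it suffices to rule out two distinct ergodic weighted equilibrium states $\mu^+$ and $\mu^-$. Suppose they exist. Choose $g\in C(X)$ with $\mu^\pm(g)=\pm1$, and let $x^\pm$ be independent points with laws $\mu^\pm$. Call a time $t\ge0$ \emph{good} if, for both signs and all $u\ge0$,
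\[
|S_ug(x^\pm)-S_tg(x^\pm)\mp(u-t)|\le\tfrac1{24}|u-t|+K_0.
\]
By the ergodic theorem, applied forwards and backwards in the natural extensions, we can fix $K_0$ so that each $t$ is good with probability at least $5/6$.

\smallskip
\emph{Step 1: the cuts.} Let $q,R\in\N$, $N=2^{q+3}$ and $n=RN$. The constants $C$ below do not depend on $q$ or $R$. For each $0\le w<R$ choose a pattern $\bt_w=(t_1,t_2,t_3)$, independently of everything else, as follows. Take $j_w$ uniform in $[1,q]$. Then take $t_1$ uniform in $[1,N/2]$, and take $t_2-t_1$ and $t_3-t_2$ uniform in $[2^{j_w},2^{j_w+1})$, all independently. The probability of the resulting pattern is $2N^{-1}q^{-1}4^{-j_w}$.

Let $J$ be the set of those $w$ for which the three times $wN+t_i$ are good. Then $\E\#J\ge R/2$. Cut $[0,n)$ at these three times for each $w\in J$. This gives $r=3\#J+1$ intervals, of lengths $n_1,\ldots,n_r$. Let $\bx^+$ be the list of segments that follows the orbit of $x^+$ on the odd-numbered intervals and that of $x^-$ on the even-numbered ones. Let $\bx^-$ be the complementary list. Put $W=((\bt_w)_{w<R},J)$, and let $Z^\pm,\Delta^\pm$ be associated with $\bx^\pm$ as in Proposition \ref{pro-glue}.

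Given $W$, the two lists together are a rearrangement of the pieces of the two orbits. The patterns are independent of $x^\pm$, and $H(J)\le R\log2$. So Lemma \ref{lem-name} and \eqref{e-H1}--\eqref{e-H3} give
\begin{align*}
\HH([\bx^+]|W)+\HH([\bx^-]|W)&\ge\HH\big(([x^+]_n,[x^-]_n)\,|\,W\big)-CR\\
&\ge\HH([x^+]_n)+\HH([x^-]_n)-CR.
\end{align*}
The Birkhoff sums add up exactly. Hence, by Proposition \ref{pro-var}(i),
\begin{equation}\label{e-swap}
F(\bx^+|W)+F(\bx^-|W)\ge-CR.
\end{equation}

\emph{Step 2: the entropy of the cuts.} Put $\Lambda=\sum_l\log n_l$. For each $w\in J$ there are two intervals of length less than $2^{j_w+1}$. By concavity of the logarithm, the other $\#J+1$ intervals contribute at most
\[
(\#J+1)\log\frac{RN}{\#J+1}\le(\#J+1)\log N+R
\]
to $\Lambda$. So $\Lambda\le\sum_{w\in J}\log(4^{j_w}N)+\log N+CR$.

Let $W'=(J,(\bt_w)_{w\in J})$. Each value of $W'$ has probability at most $\prod_{w\in J}2N^{-1}q^{-1}4^{-j_w}$. Therefore
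\begin{equation}\label{e-ent}
H(W')\ge\E\Lambda+\tfrac12R\log q-CR-\log N.
\end{equation}

\emph{Step 3: recovering the cuts.} We claim that
\begin{equation}\label{e-dec}
H(W'|Z^\pm)\le CR+C\E\Delta^\pm.
\end{equation}
By symmetry we consider $\bx^+$. Let $y=[z]_L^1$ be the name of the shadowing point, and let $w\in J$. The window $[wN,(w+1)N)$ meets four segments, numbered $l,\ldots,l+3$, where $l$ is determined by $J$. Thus $(J,Z^+)$ determines the function
\[
S(u)=(-1)^{l-1}S_ug(T^{wN+p_1+\cdots+p_{l-1}}y),\qquad0\le u\le N,
\]
and the number $\pi_w=p_l+p_{l+1}+p_{l+2}$.

The point $y$ $3\epsilon$-shadows $\bx^+$. By \eqref{e-exp}, the values of $g$ along a segment and along the corresponding part of the orbit of $y$ differ by at most $1/24$, except at boundedly many times. Ignoring the three gaps changes any increment of $S$ by at most $2\pi_w\|g\|_\infty$. Since the three cuts are good times, it follows that $\bt_w$ $K$-fits $S$ with $K=C(1+\pi_w)$. By Lemma \ref{lem-fit},
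\[
H(W'|J,Z^+)\le\E\sum_{w\in J}3\log\big(C(1+\pi_w)\big)\le C\E\Delta^+.
\]
This proves \eqref{e-dec}.

\smallskip
\emph{Step 4: conclusion.} We have $I(W;Z^\pm)\ge H(W')-H(W'|Z^\pm)$. Add the inequalities of Proposition \ref{pro-glue} for $\bx^+$ and $\bx^-$, and insert \eqref{e-swap}--\eqref{e-dec}. For fixed $q$ and $R\to\infty$, this gives
\[
sR\log q+2(s-\gamma)\E\Lambda\le CR+C\E(\Delta^++\Delta^-)+o(R).
\]
In case (i), $\gamma\le s$ and $\Delta^\pm\le CR$. In case (iii), $\gamma<s$, and for every $\eta>0$ we have $\Delta^\pm\le\eta\Lambda+C_\eta R$. In both cases we find that $s\log q$ is bounded independently of $q$. This is absurd.
\end{proof}

\section{A criterion for the Bernoulli property}\label{S-5}

This section concerns a stationary process $\xi=(\xi_t)_{t\in\Z}$ over a finite alphabet $\A$, with law $\mu$ and entropy $h$. The \emph{overlap} of two probability measures $\nu,\nu'$ is $\inf_E(\nu(E^c)+\nu'(E))$, that is, one minus their total variation distance. For random variables $U,V$, let $\theta(U;V)$ be the overlap of their joint law with the product of their laws. It does not decrease when $U$ and $V$ are replaced by functions of them. For finite-valued $V$, it is the mean overlap of $\law(V|U)$ with $\law(V)$. Pinsker's inequality therefore gives
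\begin{equation}\label{e-pin}
\theta(U;V)\le\theta((U,U');V)+\sqrt{I(V;U'|U)}.
\end{equation}
Our aim is the following proposition.

\begin{pro}\label{pro-01}
If $\xi$ is ergodic and $\limsup_{m\to\infty}\theta(\xi_{<0};\xi_{[m,2m)})>0$, then $\xi$ is isomorphic to the product of a Bernoulli shift and a finite cyclic permutation.
\end{pro}

We first treat the case where $h>0$ and $\xi$ is a K-process, that is, its tail $\sigma$-algebra is trivial. For measures $\nu,\nu'$ on $\A^n$, let $\bar d(\nu,\nu')$ be the least expected proportion of disagreeing places under a coupling. Say that a sequence of random words $U$, of lengths $n\to\infty$, \emph{converges} to a stationary process if the expected frequency of every block tends to its probability. By sub-additivity and concavity of entropy, in that case
\begin{equation}\label{e-usc}
\limsup H(U)/n\le\mbox{the entropy of the process}.
\end{equation}
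Call the sequence of laws \emph{$\mu$-like} if $U$ converges to $\xi$ and $H(U)/n\to h$. Let $\kappa$ be the supremum of $\limsup\bar d(\nu,\nu')$ over all pairs of $\mu$-like sequences with the same lengths.

We use three known results.
\begin{itemize}
\item Ornstein \cite{Orn74}: $\xi$ is Bernoulli if it is finitely determined, that is, if convergence of processes to $\xi$ in distribution and in entropy implies convergence in $\bar d$. Passing to long marginals shows that this is the case when $\kappa=0$.
\item Marton \cite{Mar86}: if $\nu'$ is a product measure on words of length $n$, and $D$ is the relative entropy of $\nu$ with respect to $\nu'$, then $\bar d(\nu,\nu')\le\sqrt{D/n}$.
\item Austin \cite{Aus18}: an ergodic automorphism of positive entropy is the product of a Bernoulli shift and an automorphism of arbitrarily small entropy.
\end{itemize}
By the last result and Krieger's generator theorem, $\xi$ has \emph{splittings} $(\omega,\beta)$ with $h(\omega)$ arbitrarily small. Here $\omega$ and $\beta$ are independent finite-valued factors of $\xi$ that together generate it, and $\beta$ is i.i.d. For a splitting, put
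\[
\mu_n^\omega=\law(\xi_{[0,n)}|\omega),\qquad D_n=\E\,\bar d(\mu_n^\omega,\mu_n^{\omega'}),
\]
where $\omega'$ is an independent copy of $\omega$.

\begin{lem}\label{lem-ind}
For every splitting of the K-process $\xi$, we have $\kappa\le\liminf_{\ell\to\infty}D_\ell$.
\end{lem}

\begin{proof}
Let $U,U'$ be independent words of length $n$ whose laws run through two $\mu$-like sequences. Approximate $(\omega,\beta)$ by sliding block codes of $\xi$ whose windows grow sufficiently slowly. This produces words $\Omega,B$, which are functions of $U$, such that $(U,\Omega,B)$ converges to $(\xi,\omega,\beta)$.

Given $\eta>0$, choose a sliding block code $\psi$, of radius $q$, with $\PP(\xi_0\ne\psi(\omega,\beta)_0)<\eta$. On finite words we define its first and last $q$ outputs arbitrarily. Then $U$ and $\psi(\Omega,B)$ differ on average in at most $\eta n+o(n)$ places. As $\eta$ is arbitrary, Fano's inequality gives $H(U|\Omega,B)=o(n)$. Since $h=h(\omega)+H(\beta_0)$, it follows from \eqref{e-usc} that
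\[
H(\Omega)=nh(\omega)+o(n),\qquad H(B|\Omega)=nH(\beta_0)+o(n).
\]
So the relative entropy of $\law(B|\Omega)$ with respect to $\law(\beta_{[0,n)})$ has mean $o(n)$. By Marton's inequality,
\[
\bar d\big(\law(U),\law(\psi(\Omega,\widetilde B))\big)\le\eta+o(1),
\]
where $\widetilde B$ is distributed as $\beta_{[0,n)}$ and is independent of $\Omega$. The same holds for $U'$, with $\Omega'$ and $\widetilde B'$.

By \eqref{e-usc}, any subsequential limit $(\omega,\omega')$ of $(\Omega,\Omega')$ has entropy $2h(\omega)$. This means that $H(\omega_0|\omega_{<0},\omega')=H(\omega_0|\omega_{<0})$. Hence $\omega$ and $\omega'$ are conditionally independent given $\omega_{<t}$, for every $t$. Since $\omega$ is a K-process, letting $t\to-\infty$ shows that they are independent.

Cut $[0,n)$ into blocks of length $\ell>2q$, with a uniformly random offset. Given $\Omega$ and $\Omega'$, couple $\widetilde B$ and $\widetilde B'$ independently on different blocks. On each full block, do so as to minimize the expected number of disagreements between the two $\psi$-images at the $\ell-2q$ inner places. This minimum is a function $c$ of the corresponding blocks of $\Omega$ and $\Omega'$. An optimal coupling of $\mu_\ell^\omega$ and $\mu_\ell^{\omega'}$ lifts to a coupling of two copies of $\beta$, so
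\[
\E\,c(\omega_{[0,\ell)},\omega'_{[0,\ell)})\le\ell(D_\ell+2\eta).
\]
It follows that $\limsup\bar d(\law(U),\law(U'))\le D_\ell+4\eta+2q/\ell$. Let $\ell\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{lem}\label{lem-nest}
A K-process with $\limsup_m\theta(\xi_{<0};\xi_{[2m,3m)})>0$ is Bernoulli.
\end{lem}

\begin{proof}
If $h=0$ the process is trivial, so assume $h>0$. Let $m\to\infty$ along a sequence on which the overlap is at least $2\theta_0>0$. All $o(\cdot)$ terms refer to this limit. For each $m$ choose a splitting with $h(\omega)\le m^{-2}$. Then $I(\xi_{[0,3m)};\omega|\xi_{<0})=3mh(\omega)\to0$. By \eqref{e-pin}, for large $m$,
\[
\theta((\xi_{<0},\omega);\xi_{[2m,3m)})\ge\theta_0.
\]
By Lemma \ref{lem-ind}, we may choose $n=3mR$ with $D_n\ge\kappa-1/m$.

Let $I_j=[3mj+2m,3mj+3m)$ for $0\le j<R$. Starting from $(\omega,\xi_{<0})$, generate $\xi$ in successive blocks of length $3m$, with the correct conditional laws. At step $j$, also generate a word $Y_j$ whose conditional law given everything so far is $\law(\xi_{[0,m)})$, maximally coupled with $\xi_{I_j}$. Then $Y=(Y_j)$ is independent of $\omega$, and $\PP(\xi_{I_j}=Y_j)\ge\theta_0$.

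Let $(\xi',\omega')$ be a conditionally independent copy of $(\xi,\omega)$ given $Y$. Then $\omega'$ is independent of $(\xi,\omega)$, and $\omega$ is independent of $(\xi',\omega')$. By the Cauchy--Schwarz inequality, the set $J=\{j:\xi_{I_j}=\xi'_{I_j}\}$ satisfies $\E\#J\ge\theta_0^2R$.

Put $V=(\xi_{I_j})_{j\in J}$ and $W=(\omega,\omega',J,V)$. Delete the common blocks $I_j$, $j\in J$, from $\xi_{[0,n)}$ and from $\xi'_{[0,n)}$. This leaves words $U,U'$ of length $n'=n-m\#J\ge2n/3$. Let $\nu_W,\nu_W'$ be their conditional laws given $W$. Couple these optimally and reinsert the common blocks. Given $(\omega,\omega')$, the result is a coupling of $\mu_n^\omega$ and $\mu_n^{\omega'}$. So
\begin{equation}\label{e-nest}
D_n\le\E\Big(\frac{n'}n\,\bar d(\nu_W,\nu_W')\Big).
\end{equation}

We show that $\nu_W$ and $\nu_W'$ are $\mu$-like in probability. By the ergodic and Shannon--McMillan theorems, there are sets $\mathcal T_m\subseteq\A^m$ of measure $1-o(1)$ and cardinality at most $e^{mh+o(m)}$, whose words have block frequencies tending uniformly to those of $\mu$. Let $\chi$ be the proportion of the $6R$ aligned $m$-blocks of $\xi_{[0,n)}$ and $\xi'_{[0,n)}$ that lie outside $\mathcal T_m$. Then $\E\chi\to0$. Describing a word by first listing its exceptional blocks, we get
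\[
H(V|J)\le mh\,\E\#J+o(n),\qquad H(\nu_W)\le hn'+o(n)+Cn\,\E(\chi|W).
\]
The first inequality implies
\[
\E H(\nu_W)\ge H(\xi_{[0,n)}|\omega)-H(J)-H(V|J)\ge h\,\E n'-o(n).
\]
Together with the second, this shows that $H(\nu_W)/n'\to h$ in probability. Since $\E(\chi|W)\to0$ in probability, the expected block frequencies under $\nu_W$ converge in probability to those of $\mu$. The same holds for $\nu_W'$.

It follows that $\PP(\bar d(\nu_W,\nu_W')>\kappa+\eta)\to0$ for every $\eta>0$. Otherwise suitable values of $W$ would give two $\mu$-like sequences contradicting the definition of $\kappa$. Now \eqref{e-nest} yields $\kappa\le(1-\theta_0^2/3)\kappa$. So $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-01}]
Let $\Pi=\bigcap_t\sigma(\xi_{<t})$, a shift-invariant $\sigma$-algebra. Suppose that it has no atoms. For $Q\in\N$, take a $\Pi$-measurable variable $\alpha$ that is uniform on $Q$ values. Take also a function $\alpha'$ of finitely many coordinates with $\PP(\alpha\ne\alpha')\le1/Q$. For large $m$, a common translation turns $\alpha'$ into a function of $\xi_{[m,2m)}$, while $\alpha$ remains a function of $\xi_{<0}$. The event that they agree shows that $\theta(\xi_{<0};\xi_{[m,2m)})\le2/Q$. This contradicts the hypothesis.

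By ergodicity, $\Pi$ therefore consists of $d$ atoms, permuted cyclically. Let $\mu_1,\ldots,\mu_d$ be the conditional measures on them. Under each $\mu_c$, the process of consecutive $d$-blocks is a K-process.

With $m'=\lceil m/(2d)\rceil$, we have $[2dm',3dm')\subseteq[m,2m)$ for large $m$. So $\theta(\xi_{<0};\xi_{[2dm',3dm')})$ does not tend to $0$. It is at most the sum, over $c,c',c''$, of the overlaps of the joint law under $\mu_c$ with the product of the law of the past under $\mu_{c'}$ and the law of the block under $\mu_{c''}$. The terms with $c'\ne c$ vanish. Those with $c''\ne c$ tend to $0$, by the ergodic theorem for the $d$-th power of the shift. Hence Lemma \ref{lem-nest} applies to the $d$-block process under some $\mu_c$.

Thus $\xi$ is a tower of constant height $d$ over a Bernoulli shift of entropy $dh$. So is the product of a Bernoulli shift of entropy $h$ with a cycle of length $d$. The two towers are isomorphic by Ornstein's isomorphism theorem.
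\end{proof}

\section{The Bernoulli property of weighted equilibrium states}\label{S-6}

In this section we prove Theorem \ref{thm-1}(ii). Assume that $\gamma<s$ and that $X$ has weak specification, with gaps at most $p$ at scale $\epsilon$. Let $\mu$ be the weighted equilibrium state and $h=h_\mu(T)$.

\begin{lem}\label{lem-part}
There are a finite Borel partition $\xi$ of $X$, of diameter at most $\epsilon$, and $\alpha\in(0,1)$ with the following property. If $x$ has law $\mu$ and $y$ is a random point with $\rho_n(x,y)\le3\epsilon$, then
\[
\PP\big(\xi(T^tx)\ne\xi(T^ty)\big)\le C\alpha^{\min\{t,n-t\}},\qquad0\le t<n.
\]
\end{lem}

\begin{proof}
By theorems of Fathi \cite{Fat89} and Reddy \cite{Red82}, there are a compatible metric $\rho'$ and $\alpha\in(0,1)$ such that
\[
\rho'(x,y)\le\alpha\max\{\rho'(Tx,Ty),\rho'(T^{-1}x,T^{-1}y)\}
\]
for all sufficiently close $x,y$. The second term is omitted in the positively expansive case. Together with \eqref{e-exp}, this shows that $\rho_n(x,y)\le3\epsilon$ implies $\rho'(T^tx,T^ty)\le C\alpha^{\min\{t,n-t\}}$.

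Cover $X$ by finitely many small $\rho'$-balls. Choose their radii at points where the $\mu$-measure of the ball is a differentiable function of the radius. The set of points whose distance to some centre is within $\delta$ of the corresponding radius then has measure $O(\delta)$. The partition generated by these balls has the required property.
\end{proof}

Let $\xi_t=\xi(T^tx)$, extended to a two-sided stationary process. By expansiveness, it generates the natural extension of $(X,T,\mu)$.

\begin{lem}\label{lem-past}
For $m\ge1$ and $N\ge2$, we have $I(\xi_{[0,m)};\xi_{<-N}\,|\,\xi_{[-N,0)})\le Cm(\log N)/N$.
\end{lem}

\begin{proof}
Apply Proposition \ref{pro-glue} to $R$ independent segments of length $N$ and law $\mu$, with $W$ constant. Letting $R\to\infty$ gives $F_N(\mu)\le\gamma\log N+C$. By Proposition \ref{pro-var}(i), $H([x]_N^1)\le Nh+C\log N$. Lemma \ref{lem-part} with $y=[x]_N^1$ and Fano's inequality give $H(\xi_{[0,N)}|[x]_N^1)\le C$. Hence
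\[
NH(\xi_0|\xi_{[-N,0)})\le H(\xi_{[0,N)})\le Nh+C\log N.
\]
The mutual information in question equals $\sum_{t=0}^{m-1}(H(\xi_t|\xi_{[-N,t)})-h)$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}(ii)]
Suppose that the first assertion fails. By Proposition \ref{pro-01}, $\theta(\xi_{<0};\xi_{[m,2m)})\to0$. Fix an integer $Q\ge2$ and $\delta>0$ with $(Q+p+2)\delta\log Q\le1$. Let $v_0>p$ be large, and let $N$ be large in terms of $Q$, $\delta$ and $v_0$. By \eqref{e-pin} and Lemma \ref{lem-past},
\[
\theta(\xi_{[-N,0)};\xi_{[4v,8v)})<\delta\qquad\mbox{for }v_0\le v\le N/\log^2N.
\]
For each such $v$, there is therefore a set $E_v$ of pairs of words that has measure greater than $1-\delta$ for the joint law and less than $\delta$ for the product law.

Let $x_1,\ldots,x_R$ have law $\mu$, and let $n_1,\ldots,n_R$ be uniform in $[3N,4N)$, all independent. Apply the construction of Sect.~\ref{S-3} to $\bx=((x_l,n_l))_{l=1}^R$ and $W=(n_1,\ldots,n_R)$. By independence and Proposition \ref{pro-var}(i), $F(\bx|W)\ge-CR$.

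Fix $l<R$. The sequence $\zeta_t=\xi(T^{b_l+t}[z]_L^1)$, $t\ge0$, is a function of $(n_1,\ldots,n_{l-1},Z)$. We claim that, for $v$ as above,
\begin{equation}\label{e-scale}
H\big(\lfloor n_l/v\rfloor\ \big|\ \lfloor n_l/(Qv)\rfloor,\ \zeta\big)\le4.
\end{equation}
Put $u_0=v\lfloor n_l/v\rfloor-v$, so that $n_l-2v<u_0\le n_l-v$. The value of $\lfloor n_l/(Qv)\rfloor$ leaves $Q$ consecutive multiples of $v$ as candidates for $u_0$. Say that a candidate $u$ \emph{passes} if $(\zeta_{[u-N,u)},\zeta_{[u+4v,u+8v)})\in E_v$.

Condition on $W$. By Lemma \ref{lem-part} and the choice of $v_0$, the following holds outside an event of probability at most $\delta$. On $[v,n_l-v)$, the sequence $\zeta$ agrees with the itinerary of $x_l$. On $n_l+p_l+[v,n_{l+1}-v)$, it agrees with the translated itinerary of $x_{l+1}$. We discard the exceptional event.

For a candidate $u\le n_l-9v$, both tested words come from $x_l$. So $u$ fails with probability at most $\delta$. For $u_0$, the first word comes from $x_l$ and the second from $x_{l+1}$, at one of $p+1$ possible positions. At each fixed position the two words are independent. So $u_0$ passes with probability at most $(p+1)\delta$.

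Hence, with probability at least $1-(Q+p+2)\delta$, the first failing candidate lies in $(n_l-9v,u_0]$. It then leaves at most $8$ possibilities for $u_0$. By Fano's inequality, the left side of \eqref{e-scale} is at most $\log2+\log8+1<4$.

Sum \eqref{e-scale} over the powers $v$ of $Q$ in $[v_0,N/\log^2N]$. This gives
\[
H(n_l|n_1,\ldots,n_{l-1},Z)\le\frac{4\log N}{\log Q}+\log(Qv_0)+\log(4\log^2N+1).
\]
Since $H(W)=R\log N$, Proposition \ref{pro-glue} with $R\to\infty$ yields
\[
s\Big(1-\frac4{\log Q}\Big)\log N\le\gamma\log N+O(\log\log N).
\]
Letting $N\to\infty$ and then $Q\to\infty$ gives $s\le\gamma$, a contradiction. This proves the first assertion. The limit formula follows because Bernoulli shifts are mixing.

Finally, suppose that $X$ has specification. Lengthening each segment by fewer than $d$ steps shows that $T^d$ has weak specification. The systems $(X_i,T_i^d)$ are expansive, and $S_df$ belongs to the class $V_\gamma$ for $T^d$. The weighted functional of $(T^d,S_df)$ takes the value $d\,F(\frac1d\sum_{t<d}\lambda\circ T^{-t})$ at $\lambda\in\M(X,T^d)$, so $\mu$ maximizes it. By part (i), $\mu$ is ergodic for $T^d$. This forces $d=1$.
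\end{proof}

\section{Sharpness and measures of full dimension}\label{S-7}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Let $U$ be a non-empty upper set with $\sum_{i\in U}a_i=s=s(\ba)$. Take $X_i=\{0,1\}^\N$ and $\tau_i$ the identity for $i\in U$. For $i\notin U$, let $X_i$ be the full shift on one symbol. This family is of type $\preceq$, and $F(\mu)=\mu(f)+sh_\mu(T)$. If $s\le0$, take $f=0$. Then the point masses at the two fixed points both maximize $F$.

If $0<s<\gamma$, we use the double Hofbauer model \cite{Hof77,CiLo15}. Let $\ell=\ell(x)$ be the length of the initial run of equal symbols in $x$. For $c\ge\gamma\log2$, put
\[
f(x)=\begin{cases}-c&\mbox{if }\ell=1,\\ -\gamma\log\frac{\ell}{\ell-1}&\mbox{if }1<\ell<\infty,\\ 0&\mbox{if }\ell=\infty.\end{cases}
\]
On a cylinder of length $n$, each run other than the last contributes exactly $-c-\gamma\log j$ to $S_nf$, where $j$ is its length. The last run contributes between $-c-\gamma\log n$ and $0$. So $f\in V_\gamma$.

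Choose $c$ so large that $\vartheta=e^{-c/s}\sum_{j\ge1}j^{-\gamma/s}<1$. Then
\[
\sum_{w\in\{0,1\}^n}\sup_{[w]}e^{S_nf/s}\le2\sum_{r\ge0}\vartheta^r
\]
for all $n$. So the topological pressure of $f/s$ is at most $0$, and $F\le0$. Again both fixed points give maximizers.
\end{proof}

\begin{rem}\label{rem-exp}
For a non-expansive factor, even existence can fail. Let $\nu$ be the uniform Bernoulli measure on $\{0,1\}^\Z$. The sequences whose runs of zeros are bounded form a $\nu$-null set, so they lie in an open set $O$ with $\nu(O)<1$. On $X=\{0,1\}^\Z\times\{0,1\}^\Z$ define
\[
\pi(u,v)=\big(u,\,(v_t\operatorname{dist}(\sigma^tu,O^c))_{t\in\Z}\big),
\]
where $\sigma$ is the shift. This is a factor map onto its image. For each $j$, it is injective on the subshift where $u$ has no $j$ consecutive zeros. Hence $\sup_\mu(h_\mu+h_{\mu\circ\pi^{-1}})=2\log4$. Only $\nu\times\nu$ could attain this value, but its image has entropy $(1+\nu(O))\log2<\log4$.
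\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Let $X_i$ be the projection of $K$ to the first $k-i+1$ coordinates. These sets form a chain of positively expansive systems. Put
\[
a_1=\frac1{\log m_k},\qquad a_i=\frac1{\log m_{k-i+1}}-\frac1{\log m_{k-i+2}}\quad(2\le i\le k).
\]
Kenyon and Peres \cite{KePe96} proved that $\dim_H\mu=\sum_ia_ih_{\mu\circ\tau_i^{-1}}(T_i)$ for every ergodic $\mu$ on $K$, and that some ergodic $\mu$ has $\dim_H\mu=\dim_HK$. They state the formula for the symbolic codings, which are finite-to-one and so preserve all these entropies. The ergodic measures of full dimension are therefore exactly the ergodic $\ba$-weighted equilibrium states of $f=0$. Since $s(\ba)=a_1>0$, Theorem \ref{thm-1} applies with $\gamma=0$.
\end{proof}

\end{document}
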